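\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}

\title[Threshold solutions with combined nonlinearities]
{Threshold solutions and large time behavior for the heat equation with combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58; 35B40; 35B44; 35B53; 35C06}
\keywords{Combined nonlinearities; viscous Hamilton--Jacobi equation; threshold solution; self-similar solution; Liouville theorem}

\begin{document}

\begin{abstract}
The equation $u_t-\Delta u=|u|^p+b|\nabla u|^q$ in $(0,\infty)\times\R^n$, with $b>0$, has positive global solutions exactly when $p>1+\frac2n$ and $q>1+\frac1{n+1}$. We study what these solutions look like and what separates them from blow-up. First, we complete the large time description of positive solutions of the viscous Hamilton--Jacobi equation $u_t-\Delta u=b|\nabla u|^q$ in the range $1+\frac1{n+1}<q<2$. On every ray of nonnegative integrable data there is a single threshold. Solutions are Gaussian below it and tend to a positive constant above it. At the threshold they converge to a self-similar profile, which is unique. Next, we prove the same trichotomy for the combined equation, with finite time blow-up as the third alternative. For $q<\frac{2p}{p+1}$ it holds for all Sobolev subcritical $p$ and all nonnegative compactly supported data, without symmetry, and the threshold profile is the Hamilton--Jacobi one. For $q\ge\frac{2p}{p+1}$ it holds under further conditions on the exponents or the data. No Lyapunov functional is used.
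\end{abstract}

\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=|u|^p+b|\nabla u|^q &\mbox{in } (0,\infty)\times\R^n,\\[1mm]
u(0,x)=u_0(x) &\mbox{in } \R^n,
\end{array}\right.
\end{equation}
together with the viscous Hamilton--Jacobi problem
\begin{equation}\label{HJ}
\left\{\begin{array}{ll}
u_t-\Delta u=b|\nabla u|^q &\mbox{in } (0,\infty)\times\R^n,\\[1mm]
u(0,x)=u_0(x) &\mbox{in } \R^n.
\end{array}\right.
\end{equation}
Throughout, $n\ge1$, $p,q>1$, $b>0$, and $u_0\ge0$ lies in the space $BC^1(\R^n)$ of bounded $C^1$ functions with bounded gradient. Each problem has a unique maximal classical solution $u\ge0$, and the comparison principle holds (see \cite{QS}). The solution of \eqref{HJ} is global and $\|u(t)\|_\infty$ is nonincreasing. The solution of \eqref{P} can cease to exist only by becoming unbounded \cite[Proposition 2.1]{JSS}. We write
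$$
\X=\{\varphi\in BC^1(\R^n)\cap L^1(\R^n):\ \varphi\ge0\},\qquad I(t)=\int_{\R^n}u(t,x)\,dx,
$$
$$
p_F=1+\frac2n,\quad q_F=1+\frac1{n+1},\quad p_S=\frac{n+2}{(n-2)_+},\quad
\alpha=\frac1{p-1},\quad \beta=\frac{2-q}{2(q-1)}.
$$
For $\varphi\in\X$, we denote by $u_\lambda$ the solution with $u_0=\lambda\varphi$.

Jleli, Samet and Souplet \cite{JSS} determined the Fujita range of \eqref{P}:
\begin{itemize}
\item[$\bullet$] if $p\le p_F$ or $q\le q_F$, then all positive solutions blow up;
\item[$\bullet$] if $p>p_F$ and $q>q_F$, then small Gaussian data give global solutions.
\end{itemize}
The second condition reads $\max(\alpha,\beta)<n/2$. The aim of this paper is to describe all global solutions in that range, including those on the borderline with blow-up. We first recall what is known for each nonlinearity alone.

For $b=0$ and $p_F<p<p_S$, the answer is due to Kavian \cite{Kav} and Kawanago \cite{Kaw}. For rapidly decaying $\varphi$, there is a number $\lambda^*$ such that
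\begin{itemize}
\item[$\bullet$] $u_\lambda$ behaves like the heat kernel if $\lambda<\lambda^*$, and blows up if $\lambda>\lambda^*$;
\item[$\bullet$] $u_{\lambda^*}$ is asymptotic to the self-similar solution of Haraux and Weissler \cite{HW}, whose uniqueness was proved in \cite{Yan,DH}.
\end{itemize}
The proofs of convergence rely on a weighted energy.

For \eqref{HJ} with $0\not\equiv u_0\in\X$, the results of Lauren\c cot and Souplet \cite{LS}, Benachour, Karch and Lauren\c cot \cite{BKL}, and Gilding \cite{Gil} are as follows:
\begin{itemize}
\item[$\bullet$] if $q\le q_F$, every solution tends to a positive constant;
\item[$\bullet$] if $q\ge2$, every solution behaves like a multiple of the heat kernel;
\item[$\bullet$] if $q_F<q<2$, the first behavior occurs for large data and the second for small data.
\end{itemize}
In the last range, Ben-Artzi, Souplet and Weissler \cite{BSW} constructed a positive, rapidly decaying self-similar solution, which has neither behavior. These works do not say whether there are further possibilities, whether this solution is unique, or what happens between small and large data.

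For \eqref{P}, self-similar solutions and the asymptotics of small solutions were studied in \cite{Tay,STW,ST}. Liouville theorems and universal bounds were recently obtained in \cite{LZ,Li}. They concern either special values of $q$ with $b$ small and $p<n(n+2)/(n-1)^2$, or solutions that are monotone in time. To our knowledge, the threshold solutions with general data have not been described for either problem. The main obstacle is that no Lyapunov functional is known for general $q$.

In place of an energy, we use the fact that a rescaled limit of a decaying solution is a solution issued from a single point. We show that all such solutions are radial and that \emph{any two of them are ordered}. This gives both convergence and uniqueness of the profile. For \eqref{P} we must also prove that global solutions decay. We do so by reducing to radial entire solutions and proving a Liouville theorem for them.

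In Section \ref{s2} we classify the solutions of \eqref{HJ} and develop the tools common to both problems. Section \ref{s3} treats \eqref{P}.

\section{The study of problem \eqref{HJ}}\label{s2}

Let $G_t$ be the heat kernel. Set $\sigma=\beta$ for \eqref{HJ} and $\sigma=\max(\alpha,\beta)$ for \eqref{P}. We say that a global solution is \emph{Gaussian} if
\begin{equation}\tag{G}
I(t)\to I_\infty\in(0,\infty)\quad\mbox{and}\quad t^{n/2}\|u(t)-I_\infty G_t\|_\infty\to0\quad\mbox{as } t\to\infty,
\end{equation}
and that it is \emph{asymptotically self-similar} with profile $F\not\equiv0$ if
\begin{equation}\tag{S}
t^\sigma u(t,\sqrt t\,\cdot\,)\to F\quad\mbox{in } L^1(\R^n)\cap L^\infty(\R^n)\quad\mbox{as } t\to\infty.
\end{equation}
Our first result shows that \eqref{HJ} has exactly three large time behaviors.

\begin{thm}\label{T1}
Let $n\ge1$, $b>0$ and $q_F<q<2$, and consider problem \eqref{HJ}.
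\begin{itemize}
\item[(i)] For any $0\le u_0\in BC^1(\R^n)$, either $\|u(t)\|_\infty\le C(n,q,b)\,t^{-\beta}$ for all $t>0$, or
\begin{equation}\tag{H}
u(t)\to\ell>0\ \mbox{ locally uniformly},\qquad \liminf_{t\to\infty}t^{-n/q}I(t)>0.
\end{equation}
\item[(ii)] The equation
\begin{equation}\label{FHJ}
\Delta F+\tfrac12\,y\cdot\nabla F+\beta F+b|\nabla F|^q=0\quad\mbox{in }\R^n
\end{equation}
has exactly one nontrivial solution $F\in C^2(\R^n)\cap\X$. It is positive and radial.
\item[(iii)] For every $0\not\equiv\varphi\in\X$ there is $\lambda^*\in(0,\infty)$ such that $u_\lambda$ satisfies {\rm(G)} if $0<\lambda<\lambda^*$, {\rm(S)} with this profile $F$ if $\lambda=\lambda^*$, and {\rm(H)} if $\lambda>\lambda^*$.
\end{itemize}
\end{thm}

\begin{rem}
(i) In particular, the mass of a solution with $u_0\in\X$ is bounded, or is equivalent to $\|F\|_1t^{n/2-\beta}$, or grows at least like $t^{n/q}$.

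(ii) The new assertions are the uniqueness in (ii) and the classification in (iii). The existence of $F$ goes back to \cite{BSW}, although we obtain it again below. Assertion (i) is close to estimates in \cite{LS,BKL,Gil}. The spatial shape of the solution in case (H) is described in \cite{BKL}.
\end{rem}

In order to use them again in Section \ref{s3}, we state our propositions for nonnegative solutions of
\begin{equation}\label{E}
u_t-\Delta u=\mu u^p+b|\nabla u|^q,\qquad \mu\in\{0,1\}.
\end{equation}
For \eqref{HJ} we take $\mu=0$ and $p=q/(2-q)$. Then $\alpha=\beta$, so that $\sigma=\max(\alpha,\beta)$ in all cases. The letters $c,C$ denote positive constants that may change from line to line. We begin with two Bernstein estimates, of the type found in \cite{GGK}.

\begin{prop}\label{grad}
Let $\|u(t_0)\|_\infty\le\theta$ and $\mu h\theta^{p-1}\le2^{-p}$. Then $u$ exists and satisfies $u\le2\theta$ on $[t_0,t_0+h]$, and
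$$
\|\nabla u(t_0+h)\|_\infty\le C\theta h^{-1/2},\qquad \|\nabla u(t_0+h)\|_\infty\le C(\theta/h)^{1/q}.
$$
The first bound holds for all $b\ge0$, with $C$ independent of $b$.
\end{prop}

\begin{proof}
Take $t_0=0$. Comparison with $y'=\mu y^p$ gives $u\le2\theta$. The operator $\mathcal L=\partial_t-\Delta-bq|\nabla u|^{q-2}\nabla u\cdot\nabla$ satisfies
$$
\mathcal Lu=\mu u^p-(q-1)b|\nabla u|^q,\qquad \mathcal L\nabla u=\mu pu^{p-1}\nabla u.
$$
Let $k>1$. Since $|\xi|^k$ is convex and $\mu tu^{p-1}\le1$, we have $\mathcal L(t|\nabla u|^k)\le(1+kp)|\nabla u|^k$ wherever $\nabla u\ne0$. At such points and for $K$ large,
$$
\mathcal L\bigl(t|\nabla u|^2+Ku^2\bigr)\le2K\mu u^{p+1},\qquad
\mathcal L\bigl(t|\nabla u|^q+Ku\bigr)\le K\mu u^p.
$$
Only in the second inequality does $K$ depend on $b$. The maximum principle bounds the two functions by $C\theta^2$ and $C\theta$ respectively.
\end{proof}

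We call a solution \emph{admissible} if it is a global solution of \eqref{P}, or a solution of \eqref{HJ} with $\|u(t)\|_\infty\to0$. Such a solution cannot be large on a large ball.

\begin{prop}\label{ball}
Set $q'=q/(q-1)$.
\begin{itemize}
\item[(i)] Let $q<2$ and $\eps\in(0,1)$. There is $R_\eps>0$ such that, if $u$ is global and $u(t_0)\ge\theta$ on $B(x_0,R_\eps\theta^{-1/(2\beta)})$, then
$$
u(t_0+t,x)\ge(1-\eps)\theta-C|x-x_0|^{q'}t^{-1/(q-1)},\qquad t>0,\ x\in\R^n.
$$
\item[(ii)] Let $u$ be admissible, $t\ge0$, and let $B$ be a ball of radius $R$. Then, with $C$ independent of $u$,
\begin{equation}\label{inf}
\inf_Bu(t)\le CR^{-2\alpha}\ \mbox{ if }\mu=1,\qquad \inf_Bu(t)\le CR^{-2\beta}\ \mbox{ if }q<2.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Choose $c_q>0$ so that $S=-c_q|x-x_0|^{q'}t^{-1/(q-1)}$ solves $S_t=b|\nabla S|^q$. For $t\ge t_1$, set
$$
w=\omega(t)+S,\qquad \omega(t)=\theta\bigl(1-\eps+\eps(t/t_1)^{1-2/q}\bigr).
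$$
Where $w>0$ we have $|S|\le\theta$. Since $q'>2$, this gives $|\Delta S|\le C\theta^{1-2/q'}t^{-2/q}$. Therefore
$$
w_t-\Delta w-b|\nabla w|^q=\omega'-\Delta S\le0\quad\mbox{in }\{w>0\},
$$
provided $t_1=C_\eps\theta^{-1/\beta}$ with $C_\eps$ large. Moreover $w(t_1)\le\theta$, and $w(t_1)\le0$ outside a ball $B(x_0,R_\eps\theta^{-1/(2\beta)})$. Hence $u(t_0+t)\ge w(t_1+t)$.

(ii) The first bound is Kaplan's argument, as in \cite{JSS}. The average $y(t)$ of $u(t)$ against the first Dirichlet eigenfunction of $B$ satisfies $y'\ge y^p-CR^{-2}y$, so global existence forces $y\le CR^{-2\alpha}$. If the second bound failed with $C=R_{1/2}^{2\beta}$, then by (i) the lower limit of $u(t)$ would be at least some positive constant, uniformly on every ball. This is excluded by definition if $\mu=0$, and by the first bound if $\mu=1$.
\end{proof}

\begin{prop}\label{decay}
Let $q<2$, and assume $\mu=0$ or $\beta>\alpha$. There are $C>0$ and $\theta_0\in(0,\infty]$, with $\theta_0=\infty$ if $\mu=0$, such that every admissible solution with $\|u(t_0)\|_\infty\le\theta<\theta_0$ satisfies
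$$
\|u(t)\|_\infty\le\min\bigl\{2\theta,\,C(t-t_0)^{-\beta}\bigr\},\qquad t>t_0.
$$
\end{prop}

\begin{proof}
Let $h=K\theta^{-1/\beta}$, with $K$ to be fixed, and choose $\theta_0$ so that $\mu h\theta^{p-1}\le2^{-p}$ for $\theta<\theta_0$. Suppose that $\|u(t_0+h)\|_\infty>\theta/2$. By Proposition \ref{grad}, $u(t_0+h)\ge\theta/4$ on a ball of radius $c\sqrt h$. Then \eqref{inf} gives $\theta\le CK^{-\beta}\theta$, which is false for $K$ large. Thus $u\le2\theta$ on $[t_0,t_0+h]$ and $u(t_0+h)\le\theta/2$. Now repeat the argument with $\theta/2,\theta/4,\dots$. The step that starts at level $\theta_j=2^{-j}\theta$ ends before the time $t_0+C\theta_j^{-1/\beta}$, and the estimate follows.
\end{proof}

In the next three propositions we assume $\sigma<n/2$. We use the variables $v(s,y)=t^\sigma u(t,\sqrt t\,y)$, $s=\log t\ge0$, in which \eqref{E} becomes
\begin{equation}\label{v}
v_s=\A v+\mu e^{-(\sigma-\alpha)(p-1)s}v^p+be^{-(\sigma-\beta)(q-1)s}|\nabla v|^q,\qquad
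\A=\Delta+\tfrac12\,y\cdot\nabla+\sigma.
\end{equation}
As $s\to\infty$, the nonlinearity tends to
$$
f(v,\nabla v)=\mu_*v^p+b_*|\nabla v|^q,\qquad \mu_*=\mu\,1_{\{\alpha\ge\beta\}},\quad b_*=b\,1_{\{\beta\ge\alpha\}}.
$$
We allow $b=0$ here, provided $f\not\equiv0$. Set $\|v\|_*=\|v\|_1+\|v\|_\infty+\|\nabla v\|_\infty$. The following stability property is of a standard kind.

\begin{prop}\label{small}
There is $\eps_1>0$ such that, if $\|v(s_0)\|_*\le\eps_1$ for some $s_0\ge0$, then $u$ is global and $\|v(s)\|_*\to0$. Moreover {\rm(G)} holds unless $u\equiv0$.
\end{prop}

\begin{proof}
Suppose that $\|v(s)\|_{C^1}=\eps$ is small. The function $z(t,x)=t^{-\sigma}v(s+\log t,x/\sqrt t)$ solves \eqref{E} with coefficients at most $\mu$ and $b$. By the maximum principle for $z$ and its derivatives, it exists on $[1,e]$ with $\|z(t)\|_{C^1}\le C\eps$. Hence $z_t-\Delta z=c_1z+B\cdot\nabla z$ with $|c_1|+|B|\le C\eps^\gamma$, where $\gamma=\min(p,q)-1$. Duhamel's formula for this linear equation gives
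$$
\|v(s+1)\|_1\le e^{\sigma-n/2}(1+C\eps^\gamma)\|v(s)\|_1,\qquad \|v(s+1)\|_{C^1}\le C\|v(s)\|_1.
$$
By induction, if $\eps_1$ is small, then $\|v(s)\|_*$ decays exponentially. The product of the factors $1+C\eps^\gamma$ therefore converges, so that $I(t)$ is bounded and
$$
\|u(t)\|_\infty+\sqrt t\,\|\nabla u(t)\|_\infty\le Ct^{-n/2}\quad\mbox{for large } t.
$$
Since $I'(t)$ is the integral of the nonnegative right-hand side of \eqref{E}, that right-hand side is integrable in space-time. Duhamel's formula now yields $\|u(t)-I_\infty G_t\|_1\to0$. Interpolation with the gradient bound gives (G).
\end{proof}

We come to the main step. Let $\mathcal V$ be the set of classical solutions $V\ge0$ of
\begin{equation}\label{lim}
V_t-\Delta V=f(V,\nabla V)\quad\mbox{in }(0,\infty)\times\R^n
\end{equation}
such that, for some $C>0$ and $m>n$,
\begin{equation}\label{Vb}
V\le Ct^{-\sigma}\bigl(1+|x|/\sqrt t\bigr)^{-m},\qquad |\nabla V|\le Ct^{-\sigma-1/2}.
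\end{equation}
Since $m>2\sigma$, these solutions tend to $0$ as $t\to0$, uniformly outside any neighborhood of the origin. By the strong maximum principle and uniqueness, each of them is positive or identically zero. The proof of (ii) below adapts the Sturmian notion of steepness used for reaction-diffusion fronts (see \cite{DGM}) to solutions issued from a point.

\begin{prop}\label{order}
\begin{itemize}
\item[(i)] Every $V\in\mathcal V$ is radial in $x$.
\item[(ii)] If $V_1,V_2\in\mathcal V$, then $V_1\le V_2$ or $V_2\le V_1$ on $(0,\infty)\times\R^n$.
\item[(iii)] $\mathcal V$ contains at most one nonzero element of the form $t^{-\sigma}F(x/\sqrt t)$.
\end{itemize}
\end{prop}

\begin{proof}
We use the following remark several times. Let $D$ be the difference of two solutions, in a region where both are bounded on $\{D>0\}$. For $k$ large, $e^{-kt}D$ has no positive maximum off the parabolic boundary. Indeed the gradient terms cancel at such a point.

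(i) Let $|e|=1$ and $\kappa>0$, and let $x^\kappa$ be the reflection of $x$ in the hyperplane $\{x\cdot e=\kappa\}$. On the half-space $\{x\cdot e>\kappa\}$, the function $V$ is bounded for bounded $t$, and it tends to $0$ as $t\to0$ and as $|x|\to\infty$. By the remark, $V(t,x)\le V(t,x^\kappa)$ there. Now let $\kappa\to0$ and use that $e$ is arbitrary.

(ii) We may assume $V_1,V_2>0$. Fix $h>0$, and set $D(t,r)=V_1(t,r)-V_2(t+h,r)$ with $r=|x|$. We claim that there are no $t_0>0$ and $0\le r_1<r_2$ such that
\begin{equation}\label{pattern}
D(t_0,r_1)<0<D(t_0,r_2).
\end{equation}
Assume the contrary, and let $\delta>0$. Since $V_2(h,\delta)>0$, there is $\eps\in(0,t_0/2)$ such that $D(t,\delta)<0$ for $0<t\le\eps$. By the remark,
\begin{equation}\label{out}
D\le0\quad\mbox{in }(0,\eps]\times[\delta,\infty).
\end{equation}
Consider the half-strip $Q=[\eps,t_0]\times[0,\infty)$. Let $Q_+$ be the component of $Q\cap\{D>0\}$ containing $(t_0,r_2)$, and let $Q_-$ be the component of $Q\cap\{D<0\}$ containing $(t_0,r_1)$.

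By the remark, $Q_+$ meets $\{t=\eps\}$. By \eqref{out}, it does so at some $r<\delta$. A path in $Q_-$ from $(t_0,r_1)$ to a point $(\eps,r)$ with $r\ge\delta$ would then cross a path in $Q_+$. Hence
$$
Q_-\cap\{t=\eps\}\subset\{\eps\}\times[0,\delta).
$$
By convexity of $f$, the function $E=-D$ satisfies
$$
E_t-\Delta E\le c_1E+B\cdot\nabla E,
$$
where $c_1$ and $B$ are the partial derivatives of $f$ along $V_2(t+h,\cdot)$. These coefficients are bounded independently of $\delta$ and $\eps$. Also $E\le M:=\sup V_2(\cdot+h,\cdot)<\infty$. Let $z\ge0$ solve the corresponding linear equation in $[\eps,t_0]\times\R^n$, with continuous data such that $M1_{B_\delta}\le z(\eps)\le M1_{B_{2\delta}}$. The maximum principle in $Q_-$ and the $L^1$--$L^\infty$ estimate give
$$
E(t_0,r_1)\le\|z(t_0)\|_\infty\le C\delta^n,
$$
with $C$ independent of $\delta$. Letting $\delta\to0$ contradicts \eqref{pattern}, and the claim follows.

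Letting $h\to0$, we see that $V_1(t)-V_2(t)$ is never negative at one radius and positive at a larger one. The same is true of $V_2(t)-V_1(t)$. So, for each $t$, this difference does not change sign. One of the two orders holds along a sequence $t_j\to0$, and by comparison it holds for all $t>0$.

(iii) Let $F_1,F_2$ be two such profiles. By (ii) we may assume $0<F_1\le F_2$. Both solve $\A F+f(F,\nabla F)=0$. Let $\tau^*=\sup\{\tau:\tau F_1\le F_2\}\in[1,\infty)$. For $1\le\tau\le\tau^*+1$, the function $\tau F_1$ is a subsolution. Hence $E_\tau=\tau F_1-F_2$ satisfies
$$
\A E_\tau+B\cdot\nabla E_\tau+c_1E_\tau\ge0,\qquad |B|\le C,\quad |c_1|\le C(1+|y|)^{-m(p-1)}.
$$
On the other hand, for some $R$ independent of $\tau$,
$$
(\A+B\cdot\nabla+c_1)|y|^{-n}=\bigl(\sigma-\tfrac n2+o(1)\bigr)|y|^{-n}<0,\qquad |y|\ge R.
$$
Since $|y|^nE_\tau\to0$ at infinity, $E_\tau\le0$ on $\overline B_R$ implies $E_\tau\le0$ on $\R^n$. By maximality of $\tau^*$, the function $E_{\tau^*}\le0$ must therefore vanish somewhere. The strong maximum principle gives $F_2=\tau^*F_1$. As $f$ is superlinear, $\tau^*F_1$ is a solution only if $\tau^*=1$.
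\end{proof}

\begin{prop}\label{dich}
\begin{itemize}
\item[(i)] Let $u$ be a global solution of \eqref{E} with $u_0\in\X$ and $\|u(t)\|_\infty=O(t^{-\sigma})$. Then either $\|v(s)\|_*\to0$, or {\rm(S)} holds, where $F$ is positive, radial, and the only nontrivial solution in $C^2\cap\X$ of
\begin{equation}\label{F}
\A F+f(F,\nabla F)=0.
\end{equation}
\item[(ii)] Let $0\not\equiv\varphi\in\X$, and let $\Lambda$ be the set of $\lambda\ge0$ for which $u_\lambda$ is global and $\|u_\lambda(t)\|_\infty=O(t^{-\sigma})$. Suppose that $\Lambda$ has a largest element $\lambda^*$. Then $\lambda^*>0$, the solution $u_{\lambda^*}$ satisfies {\rm(S)}, and $u_\lambda$ satisfies {\rm(G)} for $0<\lambda<\lambda^*$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By Proposition \ref{grad}, $v$ and $\nabla v$ are bounded for $s\ge0$. The function $v(0)=u(1)$ is integrable, with bounded and uniformly continuous gradient. So $v(0)$ and $\nabla v(0)$ vanish at infinity. We can thus choose a cut-off function $\chi$, equal to $1$ near infinity, with $\|\chi v(0)\|_*\le\eps_1$. Let $\zeta$ solve \eqref{v} with $\zeta(0)=\chi v(0)$. By Proposition \ref{small}, $\|\zeta(s)\|_*\to0$.

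The difference $E=v-\zeta$ is bounded, has compact support at $s=0$, and satisfies
$$
E_s\le\A E+C_1(|E|+|\nabla E|).
$$
Fix $m>n+2C_1$. For $R$ large, every positive multiple of $|y|^{-m}$ is a supersolution of this inequality in $\{|y|\ge R\}$. It follows that
\begin{equation}\label{tail}
0\le v(s,y)\le\zeta(s,y)+C(1+|y|)^{-m},\qquad s\ge0,\ y\in\R^n.
\end{equation}

Let $\Omega$ be the set of locally uniform limits of $v(s_j+\cdot,\cdot)$ as $s_j\to\infty$. By parabolic estimates, $\Omega$ is nonempty, compact and invariant under time shifts. By \eqref{tail} and interpolation, the convergence at each fixed time holds in the norm $\|\cdot\|_*$. For $\bar v\in\Omega$, the function $t^{-\sigma}\bar v(\log t,x/\sqrt t)$ belongs to $\mathcal V$. So $\Omega$ is totally ordered, by Proposition \ref{order}(ii). Being compact, it has a smallest and a largest element. Time shifts preserve both $\Omega$ and the order, so these two elements are steady states $F_-\le F_+$.

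If $F_-=0$, then $\|v(s)\|_*\to0$ by Proposition \ref{small}. Otherwise $F_-=F_+=:F$ by Proposition \ref{order}(iii), and (S) holds.

Finally, let $\tilde F\in C^2\cap\X$ be any nontrivial solution of \eqref{F}. Apply what we have just proved to the solution $(1+t)^{-\sigma}\tilde F(x/\sqrt{1+t})$ of \eqref{lim}. We find that $\tilde F$ is the profile of an element of $\mathcal V$. Hence $\tilde F=F$.

(ii) Suppose that $\|v_{\lambda^*}(s)\|_*\to0$, as is the case if $\lambda^*=0$. By continuous dependence in $BC^1\cap L^1$ and Proposition \ref{small}, $\Lambda$ would contain numbers larger than $\lambda^*$. So $\lambda^*>0$, and $u_{\lambda^*}$ satisfies (S). If $0<\lambda<\lambda^*$, then $(\lambda/\lambda^*)u_{\lambda^*}$ is a supersolution, and therefore lies above $u_\lambda$. This excludes (S) for $u_\lambda$. By (i) and Proposition \ref{small}, $u_\lambda$ satisfies (G).
\end{proof}

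\begin{proof}[Proof of Theorem \ref{T1}]
Let $\ell=\lim_{t\to\infty}\|u(t)\|_\infty$. If $\ell=0$, the bound in (i) is given by Proposition \ref{decay}. Let $\ell>0$. Since $\|\nabla u(t)\|_\infty\to0$ by Proposition \ref{grad}, for each $\theta<\ell$ the solution eventually exceeds $\theta$ on arbitrarily large balls. Proposition \ref{ball}(i) then gives (H). This proves (i).

Let $0\not\equiv\varphi\in\X$. By (i), $\lambda\in\Lambda$ if and only if $\|u_\lambda(t)\|_\infty\le C(n,q,b)t^{-\beta}$ for all $t>0$, and (H) holds for all other $\lambda$. Thus $\Lambda$ is a closed interval containing $0$. It is bounded, by \eqref{inf} at $t=0$. Assertions (ii) and (iii) now follow from Proposition \ref{dich}.
\end{proof}

\section{The study of problem \eqref{P}}\label{s3}

We now assume $p>p_F$ and $q>q_F$. Note that $\beta>\alpha$ if and only if $q<\frac{2p}{p+1}$. The profile equation \eqref{F} therefore takes one of three forms:
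\begin{equation}\label{three}
\Delta F+\tfrac12\,y\cdot\nabla F+\sigma F+
\left\{\begin{array}{ll}
b|\nabla F|^q&\mbox{if } q<\frac{2p}{p+1}\\[1mm]
F^p+b|\nabla F|^q&\mbox{if } q=\frac{2p}{p+1}\\[1mm]
F^p&\mbox{if } q>\frac{2p}{p+1}
\end{array}\right\}=0.
\end{equation}

\begin{thm}\label{T2}
Let $n\ge1$, $b>0$, $p_F<p<p_S$, $q>q_F$ and $0\not\equiv\varphi\in\X$. Assume one of the following:
\begin{itemize}
\item[(a)] $q<\frac{2p}{p+1}$ and $\varphi$ has compact support;
\item[(b)] $q>\frac{2p}{p+1}$, $p\le\frac n{(n-2)_+}$ and $\varphi$ has compact support;
\item[(c)] $q\le p_S$ and $\varphi$ is radial nonincreasing.
\end{itemize}
Then \eqref{three} has exactly one nontrivial solution $F\in C^2(\R^n)\cap\X$, and there is $\lambda^*\in(0,\infty)$ such that the solution $u_\lambda$ of \eqref{P}
\begin{itemize}
\item[$\bullet$] is global and satisfies {\rm(G)} if $0<\lambda<\lambda^*$;
\item[$\bullet$] is global and satisfies {\rm(S)} with profile $F$ if $\lambda=\lambda^*$;
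\item[$\bullet$] blows up in finite time if $\lambda>\lambda^*$.
\end{itemize}
\end{thm}

For data of small amplitude, no condition of support or symmetry is needed. When the gradient term dominates, $p$ may then be arbitrarily large.

\begin{thm}\label{T3}
Let $n\ge1$ and $b>0$. Assume
$$
q_F<q<\frac{2p}{p+1},\qquad\mbox{or}\qquad q>\frac{2p}{p+1}\ \mbox{ and }\ p_F<p<p_S.
$$
There are $\eps_0,C,R>0$, depending only on $n,p,q,b$, with the following properties.
\begin{itemize}
\item[(i)] Every global solution of \eqref{P} with $0\le u_0\le\eps_0$ satisfies $\|u(t)\|_\infty\le C(1+t)^{-\sigma}$. If also $0\not\equiv u_0\in\X$, then it satisfies {\rm(G)} or {\rm(S)}.
\item[(ii)] The conclusion of Theorem \ref{T2} holds for every $\varphi\in\X$, $\varphi\not\equiv0$, such that $\varphi\ge\frac12\|\varphi\|_\infty$ on some ball of radius $R$.
\end{itemize}
\end{thm}

\begin{rem}
(i) For $q<\frac{2p}{p+1}$, blow-up is caused by $|u|^p$, yet the rate and the profile of the threshold solution do not depend on $p$.

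(ii) The threshold rate $\sigma$ is continuous in $(p,q)$. The jump of the Fujita exponent found in \cite{JSS} occurs when $\beta$ reaches the Gaussian rate $n/2$.

(iii) For $q>\frac{2p}{p+1}$, the condition $p<p_S$ is necessary in both theorems. Indeed the third equation in \eqref{three} has no positive rapidly decaying solution for $p\ge p_S$ (see \cite{EK}).

(iv) When $n\le2$ and $q\ne\frac{2p}{p+1}$, cases (a) and (b) cover the whole range in which global solutions exist. We do not settle the case of large nonradial data when $q=\frac{2p}{p+1}$, or when $q>\frac{2p}{p+1}$ and $p>\frac n{(n-2)_+}$. Nor do we treat large data for $p\ge p_S$, or large radial data for $q>p_S$ outside case (b).
\end{rem}

In view of Proposition \ref{dich}, what remains is to bound global solutions and to prove that they decay. We use the following consequence of Quittner's Liouville theorem \cite{Q} and of \cite{PQS}: if $1<p<p_S$, every nonnegative classical solution of $z_t-\Delta z=z^p$ in $(0,\infty)\times\R^n$ satisfies
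\begin{equation}\label{Q}
z(t,x)\le C(n,p)\,t^{-\alpha}.
\end{equation}

\begin{prop}\label{levels}
Let $q\ne\frac{2p}{p+1}$, and let $u$ be a global solution of \eqref{P}. The constants below do not depend on $u$.
\begin{itemize}
\item[(i)] If $p<p_S$, then $\sup_{t\ge0}\|u(t)\|_\infty\le C(1+\|u_0\|_\infty)$.
\item[(ii)] If $q<\frac{2p}{p+1}$ or $p<p_S$, there is $\eps_0>0$ such that $\|u(t_0)\|_\infty\le\eps_0$ implies
$$
\|u(t)\|_\infty\le C(1+t-t_0)^{-\sigma},\qquad t\ge t_0.
$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\delta(\theta)=\theta^{q(p+1)/2-p}$. We first show that, if $p<p_S$, there are constants $K,C$ such that, whenever $\delta(\theta)$ is small and $\|u(t_0)\|_\infty\le\theta$,
\begin{equation}\label{half}
u\le C\theta\ \mbox{ on }[t_0,t_0+K\theta^{1-p}],\qquad \|u(t_0+K\theta^{1-p})\|_\infty\le\theta/2.
\end{equation}
The function $\tilde u(t,x)=\theta^{-1}u(t_0+\theta^{1-p}t,\theta^{(1-p)/2}x)$ solves \eqref{P} with $b\delta(\theta)$ in place of $b$, and $\tilde u\le2$ on $[0,t_1]$, where $t_1=2^{-p}$. Let $z$ solve $z_t-\Delta z=z^p$ with $z(t_1)=\tilde u(t_1)$. Since $z\le\tilde u$, it is global. By \eqref{Q} and the local bound, there are constants $C_1\ge2$ and $K>t_1$ with $z\le C_1$ and $z(K)\le1/4$. As long as $\tilde u\le C_1+1$, the first gradient bound of Proposition \ref{grad} gives $|\nabla\tilde u|\le C$ for $t\ge t_1$. Hence
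$$
(\partial_t-\Delta)(\tilde u-z)\le C(\tilde u-z)+C\delta(\theta).
$$
For $\delta(\theta)$ small, it follows that $\tilde u\le z+1/4$ on $[t_1,K]$. This proves \eqref{half}.

Next, if $q>\frac{2p}{p+1}$, then \eqref{half} also holds for all large $\theta$, with $K=2^{-p}$. Otherwise, by the second gradient bound of Proposition \ref{grad}, $u(t_0+K\theta^{1-p})\ge\theta/4$ on a ball of radius $c\theta^{1-p/q}$. The first inequality in \eqref{inf} then gives $\theta^{p+1-2p/q}\le C$, which is false for large $\theta$.

If $q<\frac{2p}{p+1}$, then $\delta(\theta)\to0$ as $\theta\to\infty$. So for $p<p_S$, \eqref{half} holds for all large $\theta$ in both cases, and repeated application gives (i). For $q<\frac{2p}{p+1}$, assertion (ii) follows from Proposition \ref{decay}. For $q>\frac{2p}{p+1}$, we have $\delta(\theta)\to0$ as $\theta\to0$, and (ii) follows by applying \eqref{half} at the levels $2^{-j}\eps_0$.
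\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Assertion (i) follows from Propositions \ref{levels}(ii), \ref{dich}(i) and \ref{small}. For (ii), normalize $\|\varphi\|_\infty=1$. If $R$ is large, \eqref{inf} shows that $u_\lambda$ blows up for $\lambda\ge\eps_0$. By (i), $u_\lambda$ is therefore global if and only if $\lambda\in\Lambda$, and the bound in (i) is uniform on $\Lambda$. So $\Lambda$ is a compact interval, and Proposition \ref{dich}(ii) applies.
\end{proof}

For large data we must exclude global solutions that never become small. At amplitude of order one, neither nonlinearity is a perturbation of the other. We need the following Liouville theorem, in which $b>0$ is arbitrary. The comparison with sign-changing steady states follows Pol\'a\v cik and Quittner \cite{PQ}, who treated $b=0$. For related results on steady states, see \cite{BGV}.

\begin{prop}\label{liou}
Let $1<p<p_S$ and $1<q\le p_S$. Let $U\ge0$ be a classical solution of $U_t-\Delta U=U^p+b|\nabla U|^q$ in $\R\times\R^n$, with $U$ and $\nabla U$ bounded. If $U$ is radial and nonincreasing in $|x|$, then $U\equiv0$.
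\end{prop}

\begin{proof}
\emph{Step 1. Steady states.} For $a>0$, let $\Phi=\Phi_a$ solve
$$
\Phi''+\frac{n-1}r\Phi'+\Phi^p+b|\Phi'|^q=0,\qquad \Phi(0)=a,\quad\Phi'(0)=0.
$$
Then $g=-\Phi'>0$ for $r>0$, as long as $\Phi\ge0$. We claim that $\Phi$ cannot exist and be positive on all of $[0,\infty)$. For $n\le2$, this holds because positive superharmonic functions are constant. Let $n\ge3$ and assume the contrary. Set
$$
X=\frac{rg}\Phi,\qquad Y=\frac{r\Phi^p}g,\qquad W=brg^{q-1}.
$$
With a dot denoting $r\frac d{dr}$, we have
$$
\dot X=X(2-n+X+Y+W),\quad \dot Y=Y(n-pX-Y-W),\quad \dot W=W\bigl(1+(q-1)(Y+W-n+1)\bigr),
$$
and $(X,Y,W)\to(0,n,0)$ as $r\to0$. Also $X\le n-2$, since otherwise $X$ would blow up at a finite radius. Put
$$
\nu=\frac n{n+q},\qquad L=\frac n{n-2}X+Y+\nu W-n.
$$
A direct computation gives
\begin{equation}\label{L}
\dot L=\bigl(X-Y+(\nu q-1)W\bigr)L+(p_S-p)XY+\nu(p_S-q)XW+\nu(1-\nu)qW^2.
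\end{equation}
The sum of the last three terms is positive. If $L(r_0)\le0$ for some $r_0>0$, then $L<0$ on $(0,r_0)$. Near $r=0$ the coefficient of $L$ in \eqref{L} is negative, so $L$ would be negative and increasing there. This contradicts $L(0+)=0$. Hence $L>0$, and
$$
\dot X\ge2X\Bigl(1-\frac X{n-2}\Bigr)+XL,\qquad r\frac d{dr}(XL)\ge(2X-n+2)XL.
$$
The first inequality gives $X\to n-2$. The second then gives $XL\to\infty$. Returning to the first, we get $X\to\infty$, a contradiction.

When $q>2$, the slope of $\Phi$ might become infinite before $\Phi$ vanishes. We avoid this by a truncation, and we only consider $a\le\sup U+1$. There is $r_0>0$, independent of such $a$, with $g\le1$ on $[0,r_0]$ as long as $\Phi\ge0$. Choose $N>1+\sup|\nabla U|$ with $bN^{q-1}>(n-1)/r_0$. Replace $|\xi|^q$ by a convex radial function of linear growth, smooth for $\xi\ne0$, which agrees with it for $|\xi|\le N$. This does not affect $U$. If $g$ reaches $N$, then $g$ increases from that point on. If it does not, the claim applies. In both cases $\Phi_a$ has a first zero $R_a$, and $\Phi_a'(R_a)<0$.

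\smallskip
\emph{Step 2. Minimal sets.} The closure of the set of time translates of $U$ is compact, for locally uniform convergence of the functions and their gradients. Let $\mathcal M$ be a minimal nonempty compact shift-invariant subset of it. We show that $\mathcal M=\{0\}$.

Suppose not. By the strong maximum principle, every $V\in\mathcal M$ satisfies $V>0$ and $V_r<0$ for $r>0$, since no bounded positive entire solution is constant in space. The difference $V-\Phi_a$ solves a linear parabolic equation with bounded coefficients in $\R\times B_{R_a}$, and it is positive at $r=R_a$. Let $Z_a(V)$ be the number of sign changes of $V(0,\cdot)-\Phi_a$ on $[0,R_a]$. This number is lower semicontinuous in $V$, and by the maximum principle it does not increase along the flow. By minimality, every forward orbit is dense in $\mathcal M$. So $Z_a$ is constant on $\mathcal M$.

We use Angenent's theorem \cite{Ang}. It states that, on an interval at whose ends a solution does not vanish, its number of zeros is finite and nonincreasing in time, and drops at each time when there is a multiple zero. It applies to $V-\Phi_a$ on $[\eps,R_a]$, for small $\eps>0$, near any time at which $V(t,0)\ne a$. The drift is $C^1$ there, since $V_r$ and $\Phi_a'$ are negative.

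Thus $Z_a(V)$ is finite when $V(0,0)\ne a$. It is even if $V(0,0)>a$ and odd if $V(0,0)<a$. Since $Z_a$ is constant for every $a$, there is $a_0>0$ such that $V(t,0)=a_0$ for all $V\in\mathcal M$ and $t\in\R$. Applying Angenent's theorem again, we obtain:
\begin{equation}\label{simple}
\mbox{for $a\ne a_0$ and all $t$, the zeros of $V(t,\cdot)-\Phi_a$ in $(0,R_a)$ are simple.}
\end{equation}

For $a,a'$ near $a_0$ and $r$ small, the integral form of the equation gives $|\Phi_a'(r)-\Phi_{a'}'(r)|\le Cr|a-a'|$. So $\Phi_a(r)$ is strictly increasing in $a$ there. Hence, for $\eps$ small, we can write
$$
V(t,r)=\Phi_{a(t,r)}(r),\qquad t\in\R,\ 0\le r\le\eps,
$$
with $a(t,r)$ continuous and $a(t,0)=a_0$. By \eqref{simple}, $a(t,\cdot)$ has no interior extremum with value different from $a_0$. Consequently $D=V-\Phi_{a_0}$ has the following property: if $D(t,r_1)=0$ with $0<r_1\le\eps$, then $D(t,\cdot)\equiv0$ on $[0,r_1]$.

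If $D(t_0,\eps)\ne0$, then $D$ does not change sign for $r\le\eps$ and $t$ near $t_0$. Since $D(t_0,0)=0$, this contradicts the strong maximum principle. So $D\equiv0$ on $\R\times[0,\eps]$. By unique continuation \cite{SS}, $D\equiv0$ on $\R\times[0,R_{a_0}]$. This contradicts $V>0$.

\smallskip
\emph{Step 3. Conclusion.} The $\alpha$-limit and $\omega$-limit sets of $U$ each contain a minimal set. By Step 2, $U(t)\to0$ in $C^1_{\rm loc}$ along a sequence $t_j\to-\infty$ and along a sequence $t_j'\to+\infty$. Suppose that $U(0,0)>a>0$. For large $j$, the function $U(t_j)-\Phi_a$ changes sign exactly once on $[0,R_a]$. So $U(0)-\Phi_a$ changes sign at most once. Being positive at both ends, it is nonnegative. By comparison, $U(t)\ge\Phi_a$ on $[0,R_a]$ for all $t\ge0$. This contradicts $U(t_j')\to0$. Hence $U(0,0)=0$, and $U\equiv0$.
\end{proof}

The next proposition removes the symmetry assumption. It uses moving planes, in the spirit of Jones \cite{Jo} and Pol\'a\v cik \cite{Po}. Unlike in \cite{Po}, the zero solution is not linearly stable, and the drift has the critical size $1/|x|$. We compensate for this with a supersolution that depends only on the angle.

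\begin{prop}\label{nodecay}
Under the assumptions of Theorem \ref{T2}, let $q\ne\frac{2p}{p+1}$, and let $u=u_\lambda$ be global. Then $\inf_{t\ge0}\|u(t)\|_\infty=0$.
\end{prop}

\begin{proof}
Assume that $\|u(t)\|_\infty\ge c>0$ for all $t$. By Propositions \ref{levels}(i) and \ref{grad}, $u$ and $\nabla u$ are bounded. The limits of $u(t_j+\cdot,\cdot)$ as $t_j\to\infty$ form a compact shift-invariant set $\Omega$ of entire solutions. In case (c), these are nontrivial, radial and nonincreasing, which contradicts Proposition \ref{liou}.

In the other cases, let $\operatorname{supp}\varphi\subset B_{R_0}$. For $|e|=1$, let $x^\kappa$ denote reflection in $\{x\cdot e=\kappa\}$. The comparison principle gives
\begin{equation}\label{refl}
u(t,x)\le u(t,x^\kappa)\qquad\mbox{whenever } x\cdot e>\kappa\ge R_0.
\end{equation}
In particular, $u(t)$ attains its maximum in $\overline B_{R_0}$.

\smallskip
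\emph{The case $p\le n/(n-2)_+$.} The averages $\bar u_T=T^{-1}\int_1^{T+1}u\,dt$ are uniformly bounded and Lipschitz, and their integrals over $B_{R_0+1}$ are bounded below by a positive constant. By Jensen's inequality, $-\Delta\bar u_T\ge\bar u_T^p-C/T$. A subsequence therefore converges to a nontrivial nonnegative weak solution of $-\Delta\bar u\ge\bar u^p$ in $\R^n$. No such solution exists for $p\le n/(n-2)_+$ (see \cite{MP}). This settles (b), and also (a) when $n\le2$.

\smallskip
\emph{Case {\rm(a)} with $n\ge3$.} Let $\mathcal M$ be a minimal subset of $\Omega$. Its elements $U$ are positive and satisfy \eqref{refl}. We will show that they are radial and nonincreasing about a common point. Since $q<\frac{2p}{p+1}<p_S$, this contradicts Proposition \ref{liou}.

We first estimate $U$ at infinity. If $|x|\ge|x'|+2R_0$, then \eqref{refl}, applied to the bisecting hyperplane, gives $u(t,x)\le u(t,x')$. By \eqref{inf}, we get $U\le C|x|^{-2\beta}$ for large $|x|$. Since $q<2$, interior gradient estimates \cite{LSU} apply to $R^{2\beta}U(R^2t,Rx)$ on $\{1/2<|x|<2\}$. They give $|\nabla U|\le C|x|^{-2\beta-1}$. Thus, uniformly in $t$ and $U$,
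\begin{equation}\label{far}
|\nabla U|^{q-1}\le C|x|^{-1},\qquad U^{p-1}=o(|x|^{-2})\qquad\mbox{as }|x|\to\infty,
\end{equation}
where the second relation uses $\beta>\alpha$. Moreover, \eqref{refl} gives $e\cdot\nabla U(t,x)\le0$ whenever $x\cdot e>R_0$. Hence $-\nabla U$ lies in the cone of axis $x$ and half-angle $\arcsin(R_0/|x|)$.

Fix $e$. For $|\kappa|\le R_0+1$, set
$$
d_\kappa(t,x)=U(t,x^\kappa)-U(t,x)\quad\mbox{in }\Sigma_\kappa=\{x\cdot e>\kappa\},\qquad \rho=|x-\kappa e|.
$$
Then $(\partial_t-\Delta)d_\kappa=B\cdot\nabla d_\kappa+c_1d_\kappa$. Here $B$ is an average of $bq|\xi|^{q-2}\xi$ over the segment joining the gradients of $U$ and of its reflection. By \eqref{far} and the cone property, $c_1=o(\rho^{-2})$, and the component of $B$ orthogonal to $x-\kappa e$ is $O(\rho^{-2})$. Let
$$
\phi=1+2z-\tfrac12z^2,\qquad z=\frac{x\cdot e-\kappa}\rho\in[0,1].
$$
We have $1\le\phi\le3$, $|\nabla\phi|\le C/\rho$, $\nabla\phi\perp(x-\kappa e)$, and
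$$
\rho^2\Delta\phi=-(1-z^2)-(n-1)z(2-z)\le-1.
$$
So there is $R_1$, independent of $\kappa$ and $U$, such that $\Delta\phi+B\cdot\nabla\phi+c_1\phi<0$ for $\rho\ge R_1$. Suppose that the infimum of $d_\kappa(0,x)/\phi(x)$ over $U\in\mathcal M$ and $x\in\Sigma_\kappa$ is negative. It is attained, by compactness and decay. By shift invariance, it is a minimum in space-time. The maximum principle then shows that
\begin{equation}\label{loc}
\mbox{a negative infimum is attained at a point where }\rho<R_1.
\end{equation}

Let $\kappa^*$ be the infimum of those $\kappa$ such that $d_{\kappa'}\ge0$ for all $\kappa'\ge\kappa$ and all $U\in\mathcal M$. By \eqref{refl}, $\kappa^*\le R_0$. Also $\kappa^*\ge-R_0$. Otherwise \eqref{refl} for $-e$ would give $U$ two parallel hyperplanes of symmetry, which contradicts its decay.

Suppose that $d_{\kappa^*}(0,\cdot)\not\equiv0$ for every $U\in\mathcal M$. By the strong maximum principle and the Hopf lemma, every $U\in\mathcal M$ then satisfies
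\begin{equation}\label{hopf}
d_{\kappa^*}(0,\cdot)>0\ \mbox{ in }\Sigma_{\kappa^*},\qquad e\cdot\nabla U(0,\cdot)<0\ \mbox{ on }\partial\Sigma_{\kappa^*}.
\end{equation}
By the definition of $\kappa^*$ and \eqref{loc}, there are $\kappa_j\uparrow\kappa^*$, $U_j\in\mathcal M$ and bounded $x_j\in\Sigma_{\kappa_j}$ with $U_j(0,x_j^{\kappa_j})<U_j(0,x_j)$. Pass to a limit $(U,x)$. If $x\in\Sigma_{\kappa^*}$, then $d_{\kappa^*}(0,x)\le0$. If $x\in\partial\Sigma_{\kappa^*}$, then $e\cdot\nabla U(0,x)\ge0$. Both contradict \eqref{hopf}.

Hence $d_{\kappa^*}(0,\cdot)\equiv0$ for some $U\in\mathcal M$. For this $U$, we get $d_{\kappa^*}\equiv0$ for $t\le0$ by the strong maximum principle, and for $t\ge0$ by uniqueness. The set of such $U$ is closed and shift-invariant, so it is all of $\mathcal M$.

For each $e$, we have found a hyperplane of symmetry that does not depend on $U$ or $t$, and $U$ is nonincreasing away from it. All these hyperplanes contain the centroid of the bounded set $\{U(0,\cdot)\ge c/2\}$. So $U$ is radial and nonincreasing about that point, as required.
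\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We claim that every global solution $u_\lambda$ satisfies
\begin{equation}\label{final}
\sup_{t\ge0}\|u_\lambda(t)\|_\infty\le C(1+\lambda\|\varphi\|_\infty),\qquad \|u_\lambda(t)\|_\infty=O(t^{-\sigma}),
\end{equation}
with $C$ independent of $\lambda$. For $q\ne\frac{2p}{p+1}$, this follows from Propositions \ref{levels} and \ref{nodecay}.

Let $q=\frac{2p}{p+1}$. Then we are in case (c), and $\sigma=\alpha$. By Proposition \ref{grad}, it suffices to prove that $t\,u(t,0)^{p-1}\le C$ for all global radial nonincreasing solutions. If this fails, the doubling lemma \cite[Lemma 5.1]{PQS1} provides solutions $u_k$ and times $t_k$ such that $M_k=u_k(t_k,0)^{p-1}$ satisfies
$$
t_kM_k>2k,\qquad u_k(t,0)^{p-1}\le2M_k\quad\mbox{for }|t-t_k|\le k/M_k.
$$
The functions $M_k^{-\alpha}u_k(t_k+t/M_k,x/\sqrt{M_k})$ solve the same equation. By Proposition \ref{grad} and parabolic estimates, a subsequence converges to an entire radial nonincreasing solution $U$, with $U$ and $\nabla U$ bounded and $U(0,0)=1$. This contradicts Proposition \ref{liou}, and \eqref{final} is proved.

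By \eqref{final}, $u_\lambda$ is global if and only if $\lambda\in\Lambda$. This set is an interval, by comparison. It is bounded, by \eqref{inf}. It is closed, by the first estimate in \eqref{final} and continuous dependence. The theorem now follows from Proposition \ref{dich}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{BSW} M. Ben-Artzi, Ph. Souplet, F. B. Weissler, \emph{The local theory for viscous Hamilton--Jacobi equations in Lebesgue spaces}, J. Math. Pures Appl. 81 (2002), 343--378.

\bibitem{BKL} S. Benachour, G. Karch, Ph. Lauren\c cot, \emph{Asymptotic profiles of solutions to viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83 (2004), 1275--1308.

\bibitem{BGV} M.-F. Bidaut-V\'eron, M. Garc\'ia-Huidobro, L. V\'eron, \emph{A priori estimates for elliptic equations with reaction terms involving the function and its gradient}, Math. Ann. 378 (2020), 13--56.

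\bibitem{DH} C. Dohmen, M. Hirose, \emph{Structure of positive radial solutions to the Haraux--Weissler equation}, Nonlinear Anal. 33 (1998), 51--69.

\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, \emph{Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations}, Trans. Amer. Math. Soc. 366 (2014), 5541--5566.

\bibitem{EK} M. Escobedo, O. Kavian, \emph{Variational problems related to self-similar solutions of the heat equation}, Nonlinear Anal. 11 (1987), 1103--1133.

\bibitem{Gil} B. H. Gilding, \emph{The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$, large-time behaviour}, J. Math. Pures Appl. 84 (2005), 753--785.

\bibitem{GGK} B. H. Gilding, M. Guedda, R. Kersner, \emph{The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$}, J. Math. Anal. Appl. 284 (2003), 733--755.

\bibitem{HW} A. Haraux, F. B. Weissler, \emph{Non-uniqueness for a semilinear initial value problem}, Indiana Univ. Math. J. 31 (1982), 167--189.

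\bibitem{JSS} M. Jleli, B. Samet, Ph. Souplet, \emph{Discontinuous critical Fujita exponents for the heat equation with combined nonlinearities}, Proc. Amer. Math. Soc. 148 (2020), 2579--2593.

\bibitem{Jo} C. K. R. T. Jones, \emph{Spherically symmetric solutions of a reaction-diffusion equation}, J. Differential Equations 49 (1983), 142--169; and \emph{Asymptotic behaviour of a reaction-diffusion equation in higher space dimensions}, Rocky Mountain J. Math. 13 (1983), 355--364.

\bibitem{Kav} O. Kavian, \emph{Remarks on the large time behaviour of a nonlinear diffusion equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 423--452.

\bibitem{Kaw} T. Kawanago, \emph{Asymptotic behavior of solutions of a semilinear heat equation with subcritical nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 1--15.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

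\bibitem{LS} Ph. Lauren\c cot, Ph. Souplet, \emph{On the growth of mass for a viscous Hamilton--Jacobi equation}, J. Anal. Math. 89 (2003), 367--383.

\bibitem{Li} X. Li, \emph{Liouville theorems for semilinear parabolic equations involving the nonlinear gradient term}, arXiv:2610.28481.

\bibitem{LZ} W. Liang, Z. Zhang, \emph{A priori estimates and Liouville-type theorems for the semilinear parabolic equations involving the nonlinear gradient source}, arXiv:2408.02893.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{Po} P. Pol\'a\v cik, \emph{Symmetry properties of positive solutions of parabolic equations on $\R^N$: I. Asymptotic symmetry for the Cauchy problem}, Comm. Partial Differential Equations 30 (2005), 1567--1593.

\bibitem{PQ} P. Pol\'a\v cik, P. Quittner, \emph{A Liouville-type theorem and the decay of radial solutions of a semilinear heat equation}, Nonlinear Anal. 64 (2006), 1679--1689.

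\bibitem{PQS1} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, II}, Indiana Univ. Math. J. 56 (2007), 879--908.

\bibitem{Q} P. Quittner, \emph{Optimal Liouville theorems for superlinear parabolic problems}, Duke Math. J. 170 (2021), 1113--1136.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear parabolic problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{SS} J.-C. Saut, B. Scheurer, \emph{Unique continuation for some evolution equations}, J. Differential Equations 66 (1987), 118--139.

\bibitem{ST} S. Snoussi, S. Tayachi, \emph{Large time behavior of solutions for parabolic equations with nonlinear gradient terms}, Hokkaido Math. J. 36 (2007), 311--344.

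\bibitem{STW} S. Snoussi, S. Tayachi, F. B. Weissler, \emph{Asymptotically self-similar global solutions of a semilinear parabolic equation with a nonlinear gradient term}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 1291--1307.

\bibitem{Tay} S. Tayachi, \emph{Forward self-similar solutions of a semilinear parabolic equation with a nonlinear gradient term}, Differential Integral Equations 9 (1996), 1107--1117.

\bibitem{Yan} E. Yanagida, \emph{Uniqueness of rapidly decaying solutions to the Haraux--Weissler equation}, J. Differential Equations 127 (1996), 561--570.

\end{thebibliography}

\end{document}
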